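# A Simpler Way to Break the Barrier of 2 for the Storage Allocation Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Storage Allocation Problem (SAP) we select tasks on a capacitated path and draw them as disjoint rectangles under the capacity profile. Mömke and Wiese gave the first algorithms with ratios below 2. They obtained $1.997+\varepsilon$ in quasi-polynomial time for quasi-polynomially bounded capacities, and $63/32+\varepsilon$ in polynomial time for uniform capacities. We give shorter proofs of both theorems, with the slightly better ratios $267/134+\varepsilon<1.993$ and $59/30+\varepsilon<1.967$. The first algorithm is a single left-to-right dynamic program and uses no linear programming. The second consists of three variants of one recursion. Both are deterministic. The only packing result that we quote is the theorem of Buchsbaum et al. on dynamic storage allocation with small tasks.

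## 1 Introduction

Knapsack has many generalizations in which items compete for space in more than one dimension. One of them is the Storage Allocation Problem (SAP), which models requests for a contiguous block of memory during a fixed period. The input is a path $(V,E)$ with capacities $u_e\in\mathbb N$ and a set of tasks $T$. Each task $i$ has a subpath $P(i)$, an integer size $d_i\ge1$ and a profit $w_i$. A solution selects some tasks and gives each a height $h(i)\ge 0$. The rectangles $P(i)\times[h(i),h(i)+d_i)$ must be pairwise disjoint, and $h(i)+d_i\le u_e$ must hold for all $e\in P(i)$. The goal is to maximize the selected profit.

Instances with only small tasks, or only large tasks, can be solved almost optimally. This gives a $(2+\varepsilon)$-approximation [13]. A better ratio requires solutions that mix both kinds, and Mömke and Wiese [14] showed how to find them. We know of no later improvement or simplification of their work.

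### 1.1 Our contribution

We reprove the two theorems of [14] that break the barrier of 2, with slightly better constants. We do not revisit their results on resource augmentation.

For arbitrary capacities, the proof in [14] compares six candidate solutions. It combines an algorithm for boxes with a configuration-LP, a separation oracle, two rounding routines and an outer dynamic program. We instead cut the plane into horizontal corridors and color them with a *biased* coin. In most corridors all remaining obstacles hang from above, and we keep nearly all small tasks. In the others, one sixth of the small profit is enough. The only difficult shape there is a *ramp*. Inside a ramp we face a scheduling problem, which we handle with polylogarithmically many counters.

**Theorem 1.** *For every $\varepsilon>0$, SAP with quasi-polynomially bounded integer capacities has a deterministic quasi-polynomial time $(267/134+\varepsilon)$-approximation algorithm.*

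For uniform capacities, [14] uses four algorithms and fourteen candidate solutions. We use one recursion and six candidates. Two short arguments do much of the work. The small tasks that are squeezed from both sides give a family of intervals without containments, and such a family splits into groups of constant size. Also, a convexity inequality shows that for geometrically growing boxes it suffices to remember the last box.

**Theorem 2.** *For every $\varepsilon>0$, SAP with uniform capacities has a deterministic polynomial time $(59/30+\varepsilon)$-approximation algorithm.*

Note that $267/134<1.997$ and $59/30<63/32$.

### 1.2 Other related work

Earlier constant factor algorithms for SAP appear in [2, 3] for uniform capacities and in [4] in general. Unsplittable Flow on a Path, where tasks need not be drawn as rectangles, has a PTAS [9]. We do not use it.

We borrow several ideas from [14]:

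- corridors, with a random choice between their top and bottom obstacles;
- classifying free horizontal segments by their ends;
- jammed tasks and geometrically growing boxes;
- creating slack by deleting the large tasks near one boundary.

Our ramps are a variant of their stair-blocks.

Filling boxes greedily in a hierarchical order is from [10, 14]. The decomposition behind it is a case of the fractional treedepth-fragility of Dvořák and Sereni [7]. Anchor lines and the recursion on the lowest task are from [13]. Grouping the tasks that cross a middle edge follows [1, 5], and the rounding in Lemma 13 follows [6]. Linear grouping is from [8], and hierarchical partitions of time windows are common in throughput maximization [11, 12]. We prove each of these ingredients in the form that we need.

## 2 Overview

Let $\varepsilon$ be a sufficiently small constant with $1/\varepsilon\in\mathbb N$. We allow losses of $O(\varepsilon)$ and rescale $\varepsilon$ at the end. Let $n=|T|+|E|$ and $U=\max_e u_e$, and let $\mathrm{opt}$ be the optimal profit.

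We write $b(i)=\min_{e\in P(i)}u_e$, and $\tau(i)=h(i)+d_i$ for the top of a placed task. The *load* of a set of tasks is the largest total size that it puts on one edge. Rounding all heights down to integers preserves feasibility. We use the following result.

**Theorem 3** (Buchsbaum, Karloff, Kenyon, Reingold and Thorup [5]). *There is an absolute constant $C$ such that any set of tasks with sizes at most $d$ and load at most $L\ge d$ can be drawn as disjoint rectangles below height $(1+C(d/L)^{1/7})L$. The drawing can be computed in polynomial time.*

Arrange the edges, in their left-to-right order, in a balanced binary search tree with $\ell=O(\log n)$ levels. Let $I_v$ be the subpath formed by the subtree of the edge $v$. The *pivot* of a subpath is its edge closest to the root. So a subpath has pivot $v$ exactly if it contains $v$ and lies in $I_v$. Every edge lies in at most $\ell$ of the subpaths $I_v$.

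A *container* is a rectangle in which tasks are stacked. Their paths lie in its path and have the same pivot as its path, and their sizes sum to at most its height. A single task is a container.

A *ramp* with pivot $v$ is given by integers $y_0<y_1\le u_v$ and a non-decreasing function $\theta\colon I_v\to\{y_0,\dots,y_1\}$ that equals $y_0$ up to and including $v$. Above an edge $e\in I_v$ it consists of the heights $y$ with
$$\theta(e)\le y<\min\{y_1,\ u(e,v)\},$$
where $u(e,v)$ is the least capacity on the subpath from $e$ to $v$, both included. Thus the ramp is bounded by the capacity profile on the left and by the rising staircase $\theta$ on the right.

**Definition 4.** A *$\Lambda$-ramp solution* is a solution whose tasks lie in pairwise disjoint containers and ramps under the capacity profile. The tasks in a ramp have the pivot of that ramp, and every edge is the pivot of at most $\Lambda$ containers and ramps. Its *value* is the profit in containers plus half the profit in ramps.

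**Lemma 5.** *In time $2^{(\Lambda\log(nU)/\varepsilon)^{O(1)}}$ we can compute a solution whose profit is at least $1-O(\varepsilon)$ times the value of any $\Lambda$-ramp solution.*

**Lemma 6** (Structural lemma). *For some $\Lambda=O_\varepsilon((\log nU)^{O(1)})$, the instance or its left-right mirror image (with the mirrored tree) has a $\Lambda$-ramp solution of value at least $(134/267-O(\varepsilon))\,\mathrm{opt}$.*

Applying Lemma 5 to the instance and to its mirror image proves Theorem 1.

### 2.1 Uniform edge capacities

We scale all sizes so that the capacity is 1. For a parameter $\delta\le\varepsilon$ with $1/\delta\in\mathbb N$, let
$$\kappa=\tfrac12\varepsilon\delta^2\,10^{-1/\varepsilon},\qquad \mu=\varepsilon^8\kappa .$$
A task is *large* if $d_i>\delta$ and *small* if $d_i\le\mu$. The horizontal lines at the multiples of $\kappa$ cut $E\times[0,1)$ into *strips*. A *box* $B$ is a rectangle with a path $P(B)$ and a height $c_B$.

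**Definition 7.** A *$\lambda$-boxed solution* consists of placed large tasks $L$ and of boxes, all pairwise disjoint and below height 1, together with disjoint sets $X_B$ of small tasks, one for each box. We require:

- the horizontal sides of the boxes lie at multiples of $\kappa$;
- for each $i\in L$, either $h(i)$ is a multiple of $\kappa$ or $\tau(i)=1$;
- the tasks of $X_B$ have their paths in $P(B)$ and have load at most $(\lambda+\varepsilon)c_B$.

This is a relaxation, since the small tasks are not placed. Let $X=\bigcup_BX_B$.

**Lemma 8.** *Consider an unknown $\lambda$-boxed solution with $\lambda\in\{1,2\}$. In polynomial time we can compute a solution of profit at least $w(L)+(1-O(\varepsilon))\,p$, where*

*(a) $p=w(X)/(1+\lambda)$;*

*(b) $p=w(X_{B_0})+w(X\setminus X_{B_0})/2$, if $\lambda=1$ and $B_0$ is a box with path $E$ whose tasks have load at most $c_{B_0}/2$;*

*(c) $p=w(X)$, if $\lambda=1$ and no path of a box contains the path of another box.*

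A *floor solution* is a feasible solution of large tasks $L$ and small tasks $X$ in which each small task lies below all large tasks that share an edge with it.

**Lemma 9.** *Consider an unknown floor solution. In polynomial time we can compute a solution of profit at least $w(L)+(1/8-O(\varepsilon))\,w(X)$.*

**Lemma 10** (Structural lemma, uniform capacities). *For one of $1/\varepsilon$ values of $\delta$, which depend only on $\varepsilon$, there are numbers $H,A,M,Z,N,W\ge0$ with sum at least $(1-O(\varepsilon))\,\mathrm{opt}$ such that Lemmas 8 and 9 guarantee each of the following profits, up to a factor $1-O(\varepsilon)$.*

| | profit | multiplier |
|---|---|---|
| (1) | $Z+N+W$ | 21 |
| (2) | $H+A+M+Z/16$ | 16 |
| (3) | $H+A/2+M+(N+W)/2$ | 6 |
| (4) | $A/2+M+Z+(N+W)/2$ | 8 |
| (5) | $H+A+W/3$ | 6 |
| (6) | $H+A/2+N$ | 2 |

The multipliers sum to 59, and the weighted sum of the six profits is $30(H+A+M+Z+N+W)$. Hence the best of them is at least $(30/59-O(\varepsilon))\,\mathrm{opt}$. Trying all values of $\delta$ proves Theorem 2.

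## 3 Structural lemma, arbitrary capacities

In this section we prove Lemma 6. We use *few* to mean $O_\varepsilon((\log nU)^{O(1)})$.

A region under the profile is *one-sided with base $y$* if its cross-sections above the edges are intervals (possibly empty) that all start at $y$, or that all end at $y$. The *depth* $t(i)$ of a task placed in the region is the distance from the base to the far side of the task. The task is *jammed* if $d_i>\varepsilon^8t(i)$.

**Lemma 11.** *Suppose that tasks are placed disjointly in a one-sided region. Then each edge is used by few jammed tasks. Of the other tasks, all but an $O(\varepsilon)$ fraction of the profit can be put into disjoint containers inside the region, such that each edge is used by few containers.*

*Proof.* The depths of the jammed tasks on an edge lie in $[1,U]$, and consecutive ones differ by a factor of at least $1/(1-\varepsilon^8)$. This gives the first claim.

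Let $a_k=(1+\varepsilon)^k$. Let $X_k$ be the set of non-jammed tasks with depth in $(a_k,a_{k+1}]$, and let $c=a_k-a_{k-1}$. On every edge used by $X_k$, the region contains the band between the depths $a_{k-1}$ and $a_k$. We move $X_k$ into this band of height $c$. Only $O_\varepsilon(\log U)$ values of $k$ matter.

The tasks of $X_k$ have size at most $2\varepsilon^7c$ and lie in a band of height $(1+2\varepsilon)c$. This band contains $\Omega(1/\varepsilon)$ disjoint sub-bands of height $(2C+3)\varepsilon c$, and each task meets at most two of them. Delete the tasks that meet the least profitable one. We lose an $O(\varepsilon)$ fraction, and the load drops to at most $(1-(2C+1)\varepsilon)c$.

Consider the remaining tasks with pivot $v$. Their total size is at most $c$. Sort them by their first edges, and cut the list into $O(\ell/\varepsilon)$ groups, each of which is a single task or has total size at most $\varepsilon c/\ell$. Extend each task to the leftmost first edge in its group. An edge gains load from at most one group, and that group is not a single task. Do the same for the last edges. Over all pivots, each edge gains load at most $\varepsilon c$, and no new edge is used.

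The tasks with pivot $v$ now have $O(\ell^2/\varepsilon^2)$ distinct paths. Merge tasks with equal paths into containers of height at most $2\varepsilon^7c$ for as long as possible. For each path, all containers but one are higher than $\varepsilon^7c$. So there are few containers per pivot, and hence few per edge. Their load is at most $(1-2C\varepsilon)c$, so by Theorem 3 they fit into the band. ∎

Fix an optimal solution with integer heights. In this section a task is *large* if $d_i>\delta\tau(i)$ and *small* if $d_i\le\varepsilon^{10}\delta\tau(i)$. Among the $1/\varepsilon$ values $\delta=\varepsilon,\varepsilon^{11},\varepsilon^{21},\dots$ we choose one for which the remaining tasks have profit at most $\varepsilon\cdot\mathrm{opt}$, and we delete them.

Let $w_L$ and $w_S$ be the profits of the large and the small tasks. As in Lemma 11, each edge is used by few large tasks. So the large tasks alone form a ramp solution of value $w_L$.

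**Corridors.** Choose $\xi\in[0,1)$ uniformly at random, and draw horizontal lines at the heights $(1+\delta)^{k+\xi}$ for $k\in\mathbb Z$. Almost surely no line has integer height. The area between consecutive lines is a *corridor*.

Delete a small task $i$ if some line lies in $[\tau(i)-d_i/\varepsilon^8,\tau(i)]$. This happens with probability $O(\varepsilon^2)$. Every other small task lies inside one corridor, and few corridors contain small tasks.

Independently declare each corridor *standing* with probability $1/12$, and *hanging* otherwise. Keep a large task if its top lies in a standing corridor and its bottom lies in a hanging corridor or at height 0. Since $h(i)<(1-\delta)\tau(i)$, top and bottom never share a corridor. So each large task is kept with probability at least $11/144$, and it then forms its own container.

A point is *free* if it lies under the profile and in no kept large task.

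**Hanging corridors.** A kept large task that meets a hanging corridor reaches its upper line. So the free points of the corridor form a one-sided region whose base is the lower line. No remaining small task is jammed in it. By Lemma 11, almost all of their profit goes into containers.

**Standing corridors.** A kept large task that meets a standing corridor reaches its lower line. Consider the maximal horizontal segments of free points in such a corridor. An end of a segment at height $y$ is a *profile end* if the next edge has capacity at most $y$ or does not exist. Otherwise it is a *task end*.

A *piece* is the union of all segments of the corridor that have the same pivot, the same kind of left end and the same kind of right end. The pieces partition the free points. Each edge meets at most $4\ell$ pieces per corridor.

**Lemma 12.** *The heights of the segments of a piece form an interval. As the height increases, a profile end can move only towards the pivot, and a task end can move only away from it.*

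*Proof.* The free heights above an edge $v$ form an interval. Consider the segments through $v$, and look at one side of $v$.

Suppose that the segment at height $y$ has a profile end. The large tasks on its edges do not reach above $y$ within the corridor. So every higher segment also has a profile end, and it is no farther from $v$.

Suppose instead that it has a task end. Its edges have capacity above $y$, and the stopping task covers all lower heights of the corridor. So every lower segment also has a task end, and it is no farther from $v$.

Hence the heights with given kinds of ends form an interval, and both ends move monotonically on it. The segment has pivot $v$ exactly if both ends stay within $I_v$, and this holds on a subinterval. ∎

By Lemma 12, a piece whose two ends are of the same kind is a one-sided region. In any other piece, the parts strictly to the left and strictly to the right of the pivot are one-sided regions. We split the small tasks of the standing corridors into four classes.

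1. *Tasks that do not lie in a single piece, or that are jammed in one of these regions.* A task of the first kind covers a boundary between two pieces on each of its edges, and a piece meets each edge in an interval. Together with Lemma 11, this shows that few tasks of this class use any edge. Each becomes its own container.
2. *The other tasks inside these regions.* By Lemma 11, almost all of their profit goes into containers.
3. *Tasks that use the pivot of a piece with a profile end on the left and a task end on the right.* Restrict the piece to the largest range $[y_0,y_1)$ of its heights with integer ends. This range still contains the tasks. By Lemma 12 the result is a ramp, where for $e$ to the right of the pivot, $\theta(e)$ is the least height at which the segment reaches $e$, or $y_1$ if there is none.
4. *The mirror image of class 3.* These tasks lie in ramps of the mirrored instance.

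Any one class can be added to the kept large tasks and the containers of the hanging corridors, and the result is a ramp solution. Classes 3 and 4 count half in its value. So the best class contributes a $1/6-O(\varepsilon)$ fraction of the small profit in standing corridors. Up to a factor $1-O(\varepsilon)$, the expected value is at least
$$\frac{11}{144}w_L+\Bigl(\frac{11}{12}+\frac1{12}\cdot\frac16\Bigr)w_S=\frac{11w_L+134w_S}{144}.$$
The average of this bound and $w_L$, with weights $144/267$ and $123/267$, is $\frac{134}{267}(w_L+w_S)$. This proves Lemma 6.

## 4 Structural lemma, uniform capacities

In this section we prove Lemma 10. Fix an optimal solution. Start with $\delta=\varepsilon$ and repeatedly replace $\delta$ by the corresponding $\mu$. For one of the first $1/\varepsilon$ values, the tasks that are neither large nor small have profit at most $\varepsilon\cdot\mathrm{opt}$. We delete them.

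Similarly, choose $\beta\in\{\delta10^{-k}:1\le k\le1/\varepsilon\}$ such that the small tasks meeting the heights $(\beta/10,\beta)\cup(1-\beta,1-\beta/10)$ have profit at most $2\varepsilon\cdot\mathrm{opt}$, and delete them. Note that $\beta/2$ is a multiple of $\kappa$ and that $\kappa\le\varepsilon\delta\beta/2$.

Call a large task *low* if $h(i)<\beta$ and *high* if $\tau(i)>1-\beta$. A low task covers the height $\beta$, and a high task covers the height $1-\beta$. We use the same letter for a set and for its profit:

- $H$: the large tasks that are both low and high;
- $A$: the large tasks that are exactly one of the two;
- $M$: the other large tasks;
- $Z$: the small tasks within distance $\beta/10$ of the floor or the ceiling.

The remaining small tasks lie between the heights $\beta$ and $1-\beta$, and we call them *inner*. A task of $H$ shares no edge with another large task or with an inner task. After flipping the solution upside down if necessary, the low tasks of $A$ form a set $A'$ with profit at least $A/2$.

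**Narrow and wide tasks.** Drop $M$ and $Z$ for the moment. Push the low tasks, including $H$, to the floor and the remaining high tasks to the ceiling.

Group the strips into *corridors* of $1/\varepsilon$ consecutive strips. Each inner task belongs to the strip and the corridor that contain its bottom. Choose the offset of the corridors so that the inner tasks in first or last strips have profit at most $2\varepsilon\cdot\mathrm{opt}$, and delete these tasks.

An inner task $i$ is *narrow* if its corridor is met, above $P(i)$, both by a low task and by a high task. Otherwise it is *wide*. Let $N$ and $W$ be the narrow and the wide tasks.

When we *assign* small tasks to a strip or a corridor, we create one box in it for each maximal subpath covered by these tasks.

*Profit (5).* Keep $H$ and $A$. Let $i$ be wide. If no low task meets its corridor above $P(i)$, then the strip below that of $i$ is free of large tasks above $P(i)$. Otherwise no high task does, and the strip above is free. Assign $i$ to this free strip. Each strip receives load at most $2(\kappa+\mu)$, so Lemma 8(a) applies with $\lambda=2$.

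*Profit (6).* Keep $H$ and $A'$. Assign the narrow tasks of each corridor to the next corridor above it. This corridor lies below height 1 and avoids the low tasks on their paths. We obtain a 1-boxed solution.

Boxes from the same corridor have disjoint paths. Let $B$ and $B'$ come from corridors $R$ and $R'$, with $R$ below $R'$. Some edge of $P(B)$ carries a high task that meets $R$. That task covers $R'$, so the edge is not in $P(B')$. Likewise, some edge of $P(B')$ carries a low task that covers $R$, so it is not in $P(B)$. Hence Lemma 8(c) applies.

**Stretching.** Return to the original positions, and keep $A'$, $M$, $N$ and $W$. These tasks lie below $1-\beta$. Stretch the picture vertically by the factor $1+\beta/2$, so that it stays below $1-\beta/2$.

The stretched rectangle of a large task has at least $\beta\delta/2\ge2\kappa$ spare height. Place the task at the first multiple of $\kappa$ in that rectangle. Then every strip that it meets is contained, above its path, in the stretched rectangle.

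Assign each inner task to the strip that contains its stretched bottom. No large task meets this strip above its path, and each strip receives load at most $\kappa+2\mu$. We obtain a 1-boxed solution.

*Profit (3).* Add $H$ at height 0 and apply Lemma 8(a).

*Profit (4).* Instead of $H$, add the box $B_0=E\times[1-\beta/2,1)$ with the tasks $Z$. Their load is at most $\beta/5$, so Lemma 8(b) applies.

**The remaining solutions.** For profit (1), put all small tasks into the box $E\times[0,1)$ and apply Lemma 8(c). For profit (2), flip the original solution so that at least half the profit of $Z$ is near the floor. No large task fits under these tasks. Together with all large tasks they form a floor solution, and Lemma 9 applies. This proves Lemma 10.

## 5 Computing ramp solutions

In this section we prove Lemma 5. We describe a nondeterministic sweep with $(\Lambda\log(nU)/\varepsilon)^{O(1)}$ bits of memory. Every successful run yields a feasible solution, and some run has the required profit. The states of the sweep form an acyclic graph of the claimed size, so the best run is found by a longest path computation. We may assume that all containers have integer coordinates.

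**Batches.** The sweep builds the staircase of a ramp with a *clock*, which runs from $y_0$ to $y_1$ in unit steps. The value $\theta(e)$ is the clock value when the sweep arrives at $e$.

Tasks and positions in the ramp are matched through batches. A *batch* of a ramp with pivot $v$ is a triple $(\sigma,f,D)$, where $\sigma\ge1$ and $D\le y_1$ are integers and $f\in I_v$.

- A task $i$ with pivot $v$ may be *accepted* into the batch if $d_i\le\sigma$, $b(i)\ge D$, and $P(i)$ ends at or before $f$.
- The *slot* $[t,t+\sigma)$ may be *reserved* for the batch if the clock shows $t$, the sweep is at or beyond $f$, $t+\sigma\le D$, and the previous slot of the ramp ends at or below $t$.

Any accepted task, drawn in any slot of its batch, lies in the ramp. Indeed, $\theta\le t$ on its path, and $t+d_i\le\min\{y_1,b(i)\}$.

The *balance* of a batch is its number of accepted tasks minus its number of slots. We store only the nonzero balances, and we allow $(\log(nU)/\varepsilon)^{O(1)}$ of them per ramp at any time.

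**The sweep.** First guess a *mode*, 1 or 2. In mode 2, a task $i$ is *postponed* if some ramp with the same pivot has $y_0<b(i)<y_1$. In mode 1 no task is postponed. At each edge $e$, from left to right, do the following.

1. For each $I_v$ that starts at $e$, guess at most $\Lambda$ containers and ramp ranges $[y_0,y_1)$ with pivot $v$. The ranges must be disjoint.
2. Check that the stored containers and ramps are disjoint above $e$ and respect $u_e$.
3. *Examine* the tasks whose last edge is $e$ and that are not postponed.
4. For each stored ramp whose pivot is at or before $e$, advance its clock by any number of steps, possibly reserving slots. After each step, examine the postponed tasks with this pivot for which $b(i)$ is the new clock value.
5. For each $I_v$ that ends at $e$, require that the clocks of its ramps show $y_1$ and that their balances are zero. Then erase the data of $v$.

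To examine a task means to skip it, to put it into a container with its pivot that contains its path and has enough unused height, or to accept it into a batch. In the last two cases we gain its profit.

Each task is examined exactly once. In a successful run each batch has as many slots as tasks, so the solution is feasible. At most $\ell$ pivots are stored at a time, which gives the memory bound.

**A good run.** Fix a $\Lambda$-ramp solution. Guess its containers and ranges, fill the containers as it does, and let the clocks follow its staircases. It remains to collect almost half of its ramp profit $w_R$.

Discard the ramp tasks with profit below $\varepsilon w_R/n$. Divide the others into $O(\log(n/\varepsilon)/\varepsilon)$ *profit classes*, such that profits in one class differ by a factor of at most $1+\varepsilon$.

Consider one ramp. All of its tasks use the pivot, so their intervals $[h(i),\tau(i)]$ have disjoint interiors. The interval of $i$ lies in the *window* $[r_i,D_i]$, where $r_i$ is the value of $\theta$ at the last edge of $i$ and $D_i=\min\{b(i),y_1\}$.

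Call a closed interval *dyadic* if it has length at least 1 and arises by repeatedly halving $[y_1-2^k,y_1]$, where $2^k$ is the least power of two above $y_1-y_0$. Let $J(i)$ be the smallest dyadic interval that contains $[h(i),\tau(i)]$ and is not contained in the window of $i$.

Say that $i$ has *type 1* if $r_i\in J(i)$, and *type 2* otherwise. In the second case $J(i)$ extends above $D_i$, so $D_i=b(i)<y_1$ and $b(i)\in J(i)$. Choose as the mode the type that has more profit over all ramps, and discard the ramp tasks of the other type. Then **every remaining task $i$ is examined while the clock of its ramp lies in $J(i)$.**

Now fix a dyadic interval $J$ and consider the tasks with $J(i)=J$. At most one of them has the midpoint of $J$ in the interior of its interval. It keeps its slot and gets the batch $(d_i,\text{last edge of }i,D_i)$.

Each of the other tasks lies in a half $J'$ of $J$, and by minimality $J'$ is contained in its window. Consider the $m$ tasks of one half $J'$ and one profit class. Let $f$ be the last edge with $\theta(f)\le\min J'$, and let $D=\max J'$. All these tasks end at or before $f$ and have $b(i)\ge D$. Moreover, all their slots are reached when the sweep is at or beyond $f$.

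- If $m\le1/\varepsilon$, each task keeps its slot and gets the batch $(d_i,f,D)$.
- Otherwise, sort the tasks by decreasing size and cut the list into blocks of $\lceil\varepsilon m\rceil$ tasks, the last of which may be smaller. Discard the first block, which costs an $O(\varepsilon)$ fraction of the profit. Each later block gets the batch $(\sigma,f,D)$, where $\sigma$ is its largest size. It takes its slots from the preceding block and shortens them to length $\sigma$.

Thus $J$ gives rise to $O(\log(n/\varepsilon)/\varepsilon^2)$ batches. All their tasks are accepted, and all their slots are reserved, while the clock lies in $J$. A clock value lies in $O(\log U)$ dyadic intervals, so the limit on nonzero balances is respected. This proves Lemma 5.

## 6 Computing boxed and floor solutions

In this section we prove Lemmas 8 and 9. Capacities are scaled to 1, so all sizes are at least $1/U$.

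A small task $i$ *fits* a box $B$ if $P(i)\subseteq P(B)$ and $d_i\le\varepsilon^8c_B$. A *fractional assignment* has values $x_{iB}\ge0$ on fitting pairs, such that $\sum_Bx_{iB}\le1$ for each task and the fractional load of each box $B$ is at most $c_B$.

**Lemma 13.** *Given a fractional assignment to disjoint boxes, we can place tasks in these boxes in polynomial time and lose only an $O(\varepsilon)$ fraction of the profit.*

*Proof.* Each task $i$ independently picks at most one box, namely $B$ with probability $(1-2\varepsilon)x_{iB}$. Let $Y_{iB}$ be the total size of the other tasks that pick $B$ and use the first edge of $i$. Its mean is at most $(1-2\varepsilon)c_B$, and its variance is at most $\varepsilon^8c_B^2$.

Drop $i$ if it picks $B$ and $Y_{iB}+d_i>(1-\varepsilon)c_B$. The survivors in $B$ have load at most $(1-\varepsilon)c_B$, since among those on a given edge, all use the first edge of the one that starts last. By Theorem 3 they fit into $B$. Their profit is at least
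$$\sum_{i,B}w_i\,\mathbf 1[i\text{ picks }B]\Bigl(1-\frac{4(Y_{iB}-\mathbb EY_{iB})^2}{(\varepsilon c_B)^2}\Bigr).$$
The expectation of this sum is at least $(1-2\varepsilon)(1-4\varepsilon^6)$ times the fractional profit. It is a polynomial of degree three in the indicators, so the method of conditional expectations derandomizes the choice. ∎

### 6.1 The recursion

Let $\Gamma$ be a sufficiently large constant depending on $\varepsilon$ and $\delta$, and let $\eta=\varepsilon^9/4$. We allow only vertical coordinates of the form $a\pm s$. Here $s$ is a sum of at most $\Gamma$ task sizes, and $a$ is a multiple of $\kappa$ in $[0,1]$ or a power of $2$ or of $1+\eta$ in $[1/(4U),2]$. There are polynomially many such values.

A *call* consists of a subpath $I$, a *floor* $\varphi$, and a list of at most $\Gamma$ rectangles, which are tasks or boxes. The first call has $I=E$, $\varphi=0$ and an empty list. A call may stop or make one of the following moves.

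- *Place* a rectangle inside $I\times[\varphi,1)$, disjoint from those in the list, and append it to the list. A task that is in the list may not be placed again.
- *Raise* the floor.
- *Forget* a rectangle that misses $I\times[\varphi,1)$. A task may be forgotten only if its path is not contained in $I$.
- *Split* $I$ at an inner vertex, which creates two calls.

In any run, the placed rectangles are disjoint and no task is placed twice. A placed task earns its profit. We use three variants, which differ in what they place and in what a box earns. In each of them the earnings of a move depend only on the call and the move, and no call leads back to itself. So dynamic programming finds the best run in polynomial time. We run all three variants and return the best result.

In the first two variants, only large tasks are placed individually. When we describe a run, we treat them as follows. Before each split, place the unplaced large tasks that cross the splitting vertex. After it, forget those that have no edge in the new subpath. At the end, split down to single edges and place the rest. This needs $O(1/\delta)$ entries of the list, so we describe only the boxes.

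### 6.2 Boxed solutions

In the first variant, boxes are placed in *groups* and are never forgotten. The list records the groups in order. A group receives an optimal fractional assignment of what the earlier groups in the list have left of each small task, and it earns the profit of this assignment. Ties are broken by a fixed rule, so the list determines the assignment.

Calls in different branches have disjoint subpaths and thus share no tasks. So every run yields a fractional assignment, which we round by Lemma 13.

*Proof of Lemma 8.* Each edge is used by at most $K=1/\kappa$ boxes. Give each box $B$ the weight $w(X_B)$, and let $\lambda'=\lambda+\varepsilon$.

(c) Sort the paths of the boxes by their left ends. This also sorts them by their right ends. So two boxes whose positions differ by at least $K$ share no edge. Out of every $K/\varepsilon$ consecutive boxes delete $K$ consecutive ones, using the offset that loses the least weight. The rest falls into groups of at most $K/\varepsilon$ boxes, and these groups lie in disjoint subpaths. Split the path between them and place each group in its own call. Each group earns at least its weight divided by $\lambda'$.

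(a) Here every group is a single box. We first delete an $\varepsilon$ fraction of the weight, so that the remaining boxes can be placed with at most $K^2/\varepsilon$ of them in each branch.

Cover the edges used by boxes greedily. That is, $B_{k+1}$ contains the leftmost such edge not yet covered and, subject to this, extends farthest to the right. Let $v_k$ be the right end of $B_k$. A box that crosses $v_k$ ends at or before $v_{k+1}$, so each box crosses at most one of these vertices.

Select every $(K/\varepsilon)$-th vertex $v_k$, with the best offset, and delete the boxes that cross a selected vertex. This loses at most an $\varepsilon/K$ fraction of the weight. Split at the selected vertices. In each part, place the at most $K/\varepsilon$ surviving boxes $B_k$. Each edge is now used by at most $K-1$ unplaced boxes, so repeating this in the parts, for $K$ rounds in total, places all remaining boxes.

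Let $x_i$ be the total fraction of $i$ that is assigned in this run, and write $w(x)=\sum_iw_ix_i$. When a box $B$ is placed, it could take the fraction $(1-x_i)/\lambda'$ of each $i\in X_B$. Summing over the boxes gives
$$\lambda'w(x)\ \ge\ (1-\varepsilon)w(X)-w(x),$$
which proves (a).

(b) Place $B_0$ first, and then proceed as in (a). Let $x^0$ be the assignment to $B_0$, and let $x'$ be the assignment to the other boxes. Put $X'=X\setminus X_{B_0}$ and $q=\sum_{i\in X'}w_ix_i^0$. The same summation gives
$$(1+\lambda')w(x')\ge(1-\varepsilon)w(X')-q .$$
The box $B_0$ could take all of $X_{B_0}$ together with half of $x^0$ on $X'$. So $w(x^0)\ge w(X_{B_0})+q/2$. Since $1+\lambda'\ge2$, the two bounds give (b). ∎

### 6.3 Floor solutions

We prove Lemma 9. Push the large tasks of the floor solution up as far as possible. Then each of their heights is 1 minus a sum of at most $1/\delta$ sizes.

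Let $g_e$ be the lowest height of a large task on $e$, or 1 if there is none, and let $g(i)=\min_{e\in P(i)}g_e$. Call $i\in X$ *tight* if $d_i>\eta g(i)$, and *loose* otherwise. Up to factors $1-O(\varepsilon)$, the second variant obtains $w(L)$ plus one sixth of the loose profit, and the third obtains $w(L)$ plus half of the tight profit. The better of the two gains an eighth of $w(X)$, which proves the lemma.

**Loose tasks.** In the second variant, a box of *level* $k$ is the rectangle $I\times[2^{k-1},2^k)$, where $I$ is the current subpath. The first box of a branch has level $\lfloor\log_2(1/U)\rfloor$. Every later box is one level above the preceding one, which is its *parent*. After placing a box of level $k$, we raise the floor to $2^k$ and forget the parent. The most recent box always stays in the list.

Fix, for each box $B$, an optimal fractional assignment $x^B$ to $B$ alone. Let $z^B$ be the restriction of the parent's vector to the tasks with paths in $P(B)$, with $z^B=0$ if there is no parent. The box earns
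$$\Delta(B)=w(x^B)-w(z^B).$$
To realize the earnings, assign each task $i$ only to the highest box $B$ of the run whose path contains $P(i)$, with the fraction $x_i^B$. The sum telescopes, so this fractional assignment has profit exactly $\sum_B\Delta(B)$. We round it by Lemma 13.

The key inequality is the following. Let $y$ be a vector with entries in $[0,1]$ on tasks that fit $B$, and let its load be at most $\lambda c_B$, for any $\lambda>0$. Then
$$w\bigl((y-x^B)^+\bigr)\le2\lambda\,\Delta(B). \tag{$*$}$$
To see this, let $t=1/(1+2\lambda)$. The load of $z^B$ is at most $c_B/2$. So the vector $(1-t)z^B+t\max(x^B,y)$ has load at most $\bigl(\frac{1-t}2+t(1+\lambda)\bigr)c_B=c_B$. Its profit is therefore at most $w(x^B)$, which rearranges to $(*)$.

Consider the run whose boxes of level $k$ are the maximal subpaths on which $g_e\ge2^k$. For a loose task $i$ let
$$\rho_i=\begin{cases}\tau(i)&\text{if }d_i\le\varepsilon^8\tau(i)/4,\\ d_i/\eta&\text{otherwise.}\end{cases}$$
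Then $\rho_i\le g(i)$. Put $i$ into the set $X_B$, where $B$ is the box of level $k=\lfloor\log_2\rho_i\rfloor$ whose path contains $P(i)$. The task fits $B$, because $d_i\le\varepsilon^8\rho_i/4<\varepsilon^8c_B$.

The tasks of the first kind in $X_B$ have their tops in $[2c_B,4c_B)$. Those of the second kind have their tops below $\varepsilon\rho_i<4\varepsilon c_B$. So $X_B$ has load at most $(2+O(\varepsilon))c_B$.

Let $y^B=\max(\mathbf 1_{X_B},z^B)$, and apply $(*)$ with $\lambda=5/2+O(\varepsilon)$. Consider a task $i\in X_B$, and follow the boxes whose paths contain $P(i)$ from $B$ upwards. The fraction of $i$ that is finally unassigned is at most the sum of $(y^{B'}_i-x^{B'}_i)^+$ over these boxes $B'$.

Hence the unassigned loose profit is at most $(5+O(\varepsilon))\sum_B\Delta(B)$. The assigned loose profit is at most $\sum_B\Delta(B)$. So the boxes earn at least a $1/6-O(\varepsilon)$ fraction of the loose profit.

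**Tight tasks.** The third variant may place any task and places no boxes. We first restrict the heights of the tight tasks.

Partition the heights into *bands* $((1+\eta)^{k-1},(1+\eta)^k]$, with $\{0\}$ as one more band. Give each band an independent uniformly random label from $\{1,\dots,1/\varepsilon\}$. For a tight task we have $d_i>\eta\tau(i)$, so $h(i)$ and $\tau(i)$ lie in different bands. Keep the task if the band of $h(i)$ has a smaller label than the band of $\tau(i)$. For some labeling we keep a $(1-\varepsilon)/2$ fraction of the tight profit.

Process the kept tasks from the highest to the lowest. Raise each until its top reaches the upper end of its band, the height $g(i)$, or another kept task.

If $j$ stops $i$, then the original height of $j$ lies in the band of $\tau(i)$. So the label at the top of $j$ exceeds the label at the top of $i$. Hence a chain of tasks that stop each other has length at most $1/\varepsilon$, and all resulting heights are allowed coordinates.

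Next, every task $i$ of this solution has an edge $e(i)\in P(i)$ on which only constantly many tasks reach above $h(i)$.

- If $i$ is large, any edge will do, because the tight tasks on it lie below $i$.
- If $i$ is tight, take an edge $e$ with $g_e=g(i)$. A tight task $j$ above $i$ on $e$ has $d_j>\eta\tau(j)>\eta d_i>\eta^2g_e$ and lies below $g_e$. There are at most $1/\eta^2$ such tasks, and at most $1/\delta$ large ones.

The run now proceeds as follows. Take the lowest unplaced task $i$ in $I$ and raise the floor to $h(i)$. Place all unplaced tasks that use $e(i)$, and split at both ends of $e(i)$. In the two outer calls, forget all tasks that may be forgotten, and continue.

A task that stays in the list uses one of the two cut edges adjacent to the current subpath, and it reaches above the floor. Each of these edges is $e(j)$ for some task $j$ with $h(j)\le\varphi$. So the list has constant length, and the run places all large tasks and all kept tight tasks. This proves Lemma 9.
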